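\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\st}{st}

\begin{document}
\title{Bipartite $W$-graphs and the Kazhdan--Lusztig basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study unitriangular bases of the group algebra of the symmetric group in which left multiplication by $1+s$ has a non-negative matrix for every simple reflection $s$. Pylyavskyy proved that such a basis is the Kazhdan--Lusztig basis if right multiplication is non-negative as well and both resulting graphs are bipartite. He asked whether it is enough for the left graph to be bipartite. We show that the answer is yes, and that no assumption on right multiplication is needed. More generally, we prove the same statement for every Young permutation module. It follows that the Kazhdan--Lusztig $W$-graph in type $A$ is the only non-negative real solution of an explicit system of equations of degree at most three. Finally, we show that uniqueness fails in every finite type which is not simply laced.
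\end{abstract}

\maketitle

\section{Introduction}

The action of a Hecke algebra on its Kazhdan--Lusztig basis is recorded by a weighted graph, called a $W$-graph \cite{KL79}. The weights of this graph are non-negative \cite{KL80}, and each edge joins two elements whose lengths have opposite parity. Both properties can be stated without reference to Kazhdan--Lusztig polynomials, and one would like to know how much of the graph they determine.

Stembridge \cite{Stembridge} studied this question for \emph{admissible} $W$-graphs, which are bipartite and have non-negative integer weights satisfying a symmetry condition. Building on work of Chmutov \cite{Chmutov}, Nguyen \cite{Nguyen} proved that the strongly connected admissible $W$-graphs of type $A$ are the Kazhdan--Lusztig left cells. This describes the arrows inside a cell. To recover the basis, one also needs the arrows between cells.

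Goertzen and Williamson \cite{GW} imposed non-negativity of the operators $1+s$ as a condition on bases of the group algebra. Pylyavskyy \cite{Pyl} calls a suitably normalized unitriangular basis of $\R[S_n]$ \emph{positive} if these operators are non-negative on both the left and the right. The weights are then real numbers, they need not be symmetric, and the weight of an arrow may depend on $s$. He shows that the Kazhdan--Lusztig basis is the only positive basis for $n\le 7$, whereas for $n=8$ the positive bases form a nine-dimensional cube. For all $n$, he proves that a positive basis whose left and right graphs are both bipartite is the Kazhdan--Lusztig basis \cite[Theorem~4.1]{Pyl}. His proof uses both graphs, and he poses the following question.

\begin{question}[{\cite[Section~7]{Pyl}}]\label{q:main}
Does bipartiteness of the left $W$-graph alone force a positive basis to be the Kazhdan--Lusztig basis?
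\end{question}

We answer this question by an argument which uses only the left action. For this reason, it also applies to modules that have no right action of $S_n$.

\subsection{Main results}

Write $b_s=1+s$. We consider bases $(A_w)_{w\in S_n}$ of $\R[S_n]$ with the following properties:
\begin{enumerate}
\item $A_w$ is equal to $w$ plus a linear combination of shorter permutations.
\item If $sw<w$, then the coefficient of $sw$ in $A_w$ is at least $1$.
\item Each $b_sA_w$ is a non-negative linear combination of basis elements.
\end{enumerate}
These are the left-handed halves of the axioms in \cite{Pyl}, and we call such a basis \emph{left-positive}. Its \emph{graph} has an arrow $w\to y$ whenever $y\neq w$ and $A_y$ occurs in some $b_sA_w$.

\subsubsection*{The Regular Representation}
Our first result settles Question~\ref{q:main}.

\begin{thm*}
For every $n$, the Kazhdan--Lusztig basis at $q=1$ is the only left-positive basis of $\R[S_n]$ whose graph is bipartite.
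\end{thm*}

\subsubsection*{Permutation Modules}
The three conditions make sense in the permutation module on the cosets of any Young subgroup $S_\alpha$. We work in this generality throughout (Theorem~\ref{thm:main}).

\begin{thm*}
For every composition $\alpha$ of $n$, the parabolic Kazhdan--Lusztig basis at $q=1$ is the only left-positive basis of $\R[S_n/S_\alpha]$ whose graph is bipartite.
\end{thm*}

In Corollary~\ref{cor:equations} we restate this as a uniqueness theorem for non-negative solutions of the Coxeter relations.

The main difficulty is that the data only define a representation of the group, so there is no parameter $q$ to work with. In Section~\ref{sec:lift} we insert a parameter. Parity gives all relations of the Hecke algebra except the braid relations, each of which could fail by a multiple of one constant matrix. We show that a non-zero entry of this matrix would contradict the Bruhat order. In Section~\ref{sec:unique} we compare the resulting Hecke module with the one given by the Kazhdan--Lusztig basis. Non-negativity forces certain diagonal blocks of the base-change matrix to be trivial, and Knuth moves carry every off-diagonal entry of largest degree into one of these blocks.

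\subsubsection*{Other Types}
The result depends on being in type $A$ (Proposition~\ref{prop:other}).

\begin{thm*}
Every finite irreducible Coxeter group which is not simply laced has a one-parameter family of left-positive bases with bipartite graph.
\end{thm*}

\subsection{Future directions}

Uniqueness also fails in type $D_4$, see Example~\ref{ex:D4}. We do not decide types $D_n$ for $n\ge5$ or $E_6$, $E_7$, $E_8$. It would also be interesting to know whether the equations of Corollary~\ref{cor:equations} can be solved efficiently, as this would give the $W$-graph without computing any polynomials.

\section{Preliminaries}

\subsection{Words and the Bruhat order}

Let $\alpha=(\alpha_1,\dots,\alpha_m)$ be a composition of $n$ with positive parts, and let $X=X_\alpha$ be the set of words $x=x_1\cdots x_n$ in which the letter $c$ occurs $\alpha_c$ times. The simple reflection $s_i$ exchanges the letters in positions $i$ and $i+1$. We write $V_\alpha=\R X$ for the resulting permutation module and put $b_i=1+s_i$. The \emph{length} and the \emph{descent set} of a word are
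\[
\ell(x)=\#\{p<q\mid x_p>x_q\},\qquad D(x)=\{i\mid x_i\ge x_{i+1}\}.
\]
Note that two equal adjacent letters count as a descent. We denote the weakly increasing word by $x_{\min}$ and the weakly decreasing word by $x_{\max}$.

For a position $p$ and an integer $c$, set
\[
L_x(p,c)=\#\{j\le p\mid x_j\ge c\},\qquad R_x(p,c)=\#\{j\ge p\mid x_j\le c\}.
\]
The Bruhat order is given by $y\le x$ if and only if $L_y\le L_x$ pointwise, see \cite[Chapter~2]{BB}. Since $R_x(p,c)-L_x(p-1,c+1)$ does not depend on $x$, this is equivalent to $R_y\le R_x$. We use the lifting property in the following form: for each $i$, the maps
\begin{equation}\label{eq:lifting}
x\mapsto\max(x,s_ix)\quad\text{and}\quad x\mapsto\min(x,s_ix)\quad\text{preserve the Bruhat order.}
\end{equation}

The \emph{standardization} $\st(x)$ is the permutation obtained by numbering the letters $1$ of $x$ from right to left, then the letters $2$ from right to left, and so on. For example, $\st(1221)=2431$. It has the same descent set as $x$.

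\subsection{The Kazhdan--Lusztig basis}

The permutation $w=\st(x)^{-1}$ is the longest element of its coset $wS_\alpha$. Sending $x$ to the sum of this coset identifies $V_\alpha$ with a left ideal of $\R[S_n]$. This ideal contains the Kazhdan--Lusztig element $C'_w$ at $q=1$, and we denote the corresponding vector by $C_x\in V_\alpha$. The $C_x$ form the parabolic Kazhdan--Lusztig basis \cite{Deodhar}. For $\alpha=(1,\dots,1)$ we recover the left regular representation and its Kazhdan--Lusztig basis.

\begin{thm}[\cite{KL79,KL80}]\label{thm:KL}
The vector $C_x$ is equal to $x$ plus a linear combination of words $y<x$, and
\[
b_iC_x=\begin{cases}
2C_x, & i\in D(x),\\[2pt]
C_{s_ix}+\displaystyle\sum_{y<x,\ i\in D(y)}\mu(y,x)C_y, & i\notin D(x).
\end{cases}
\]
Here $\mu(y,x)\ge0$, and $\mu(y,x)=0$ unless $\ell(x)-\ell(y)$ is odd.
\end{thm}

\subsection{The Hecke algebra}

Put $\delta=v+v^{-1}$. In terms of its Kazhdan--Lusztig generators $\beta_1,\dots,\beta_{n-1}$, the Hecke algebra $\mathcal H$ of $S_n$ over $\R[v^{\pm1}]$ has the defining relations
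\begin{align}
\beta_i^2&=\delta\beta_i,\label{eq:quad}\\
\beta_i\beta_j&=\beta_j\beta_i &&(|i-j|\ge2),\label{eq:comm}\\
\beta_i\beta_j\beta_i-\beta_i&=\beta_j\beta_i\beta_j-\beta_j &&(|i-j|=1).\label{eq:braid}
\end{align}
The elements $b_i$ satisfy these relations with $\delta=2$. The parabolic module
\begin{equation}\label{eq:parabolic}
\mathcal H\Big/\sum_{i\in D(x_{\min})}\mathcal H(\beta_i-\delta)
\end{equation}
is free of rank $|X|$ over $\R[v^{\pm1}]$, see \cite{Deodhar}.

\subsection{Star operations}

For $|i-j|=1$, let $X_{ij}$ be the set of words with $i\in D(x)$ and $j\notin D(x)$. If $x\in X_{ij}$, then exactly one of $s_ix$ and $s_jx$ lies in $X_{ji}$, and we denote it by $x^*$. In terms of the relative order of the three letters involved, these \emph{star operations} are
\[
213\leftrightarrow231,\qquad132\leftrightarrow312,\qquad112\leftrightarrow121,\qquad122\leftrightarrow212.
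\]

\begin{lem}\label{lem:knuth}
Every word can be transformed by star operations into a word $x$ for which there is a position $p$ such that $x_1\ge\dots\ge x_p$ and all letters $1$ lie in the first $p$ positions.
\end{lem}

\begin{proof}
Standardization turns star operations into Knuth moves, as one sees from the four cases above. Since it preserves descent sets, every Knuth move on $\st(x)$ arises in this way. Each permutation is Knuth equivalent to the column reading word of its insertion tableau \cite[Chapter~2]{Fulton}. This word begins with a decreasing run ending in $1$. The entry $1$ of a standardization marks the rightmost letter $1$, so we may take $p$ to be the length of this run.
\end{proof}

\section{Left-Positive Bases of Permutation Modules}\label{sec:positive}

\begin{definition}
A basis $A=(A_x)_{x\in X}$ of $V_\alpha$ is \emph{left-positive} if the following hold.
\begin{enumerate}
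\item[(U)] $A_x=x+\sum_{\ell(y)<\ell(x)}a_{y,x}\,y$ with $a_{y,x}\in\R$.
\item[(C)] $a_{s_ix,x}\ge1$ whenever $x_i>x_{i+1}$.
\item[(G)] The matrices $Q_i$ defined by $b_iA_x=\sum_yQ_i(y,x)A_y$ are non-negative.
\end{enumerate}
The \emph{graph} of $A$ has an arrow $x\to y$ whenever $y\ne x$ and $Q_i(y,x)\neq0$ for some $i$. We call $A$ \emph{bipartite} if the underlying undirected graph is bipartite.
\end{definition}

By Theorem~\ref{thm:KL}, the basis $C=(C_x)$ is left-positive and bipartite. Condition (C) holds because $s_iC_x=C_x$ for $i\in D(x)$.

In the rest of this section, $A$ is any left-positive basis. For the regular representation, the next three lemmas are due to Pylyavskyy \cite[Lemma~2.1, Proposition~2.4, Lemmas~3.1--3.2]{Pyl}. His arguments use one side at a time, and we adapt them to $V_\alpha$. Let $E_i$ be the diagonal matrix whose entry at $x$ is $1$ if $i\in D(x)$ and $0$ otherwise.

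\begin{lem}\label{lem:shape}
The $A_x$ with $i\in D(x)$ form a basis of the fixed space of $s_i$, and
\[
Q_i=2E_i+B_i\qquad\text{with}\qquad B_i=E_iB_i(1-E_i).
\]
If $i\notin D(x)$, then $B_i(s_ix,x)=1$, and every other $y$ with $B_i(y,x)\ne0$ satisfies $\ell(y)\le\ell(x)$.
\end{lem}

\begin{proof}
If $i\notin D(x)$, then $b_iA_x$ is $s_ix$ plus a combination of words of length at most $\ell(x)$. By (U), it is therefore $A_{s_ix}$ plus a combination of $A_y$ with $\ell(y)\le\ell(x)$.

If $i\in D(x)$, then all words in $b_iA_x$ have length at most $\ell(x)$, so $Q_i(x,x)$ is the coefficient of the word $x$ in $b_iA_x$. This is $2$ if $x_i=x_{i+1}$, and $1+a_{s_ix,x}\ge2$ otherwise. In particular, no column of $Q_i$ is zero, so $Q_i$ annihilates no non-zero non-negative vector. For $i\in D(x)$, the vector $b_iA_x-2A_x$ has non-negative coordinates and is annihilated by $b_i$. Hence it is zero, and $A_x$ is fixed by $s_i$.

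Each orbit of $s_i$ on $X$ contains exactly one word with descent $i$. Thus the $A_x$ with $i\in D(x)$ span the fixed space. This space contains the image of $b_i$, which gives the stated form of $Q_i$.
\end{proof}

The edges between $x$ and $s_ix$ already connect $X$. Consequently, $A$ is bipartite if and only if every arrow changes the parity of the length.

\begin{lem}\label{lem:bruhat}
Each $A_x$ is a linear combination of words $y\le x$. Moreover, $B_i(y,x)\neq0$ implies $y\le s_ix$.
\end{lem}

\begin{proof}
For $z\in X$, choose simple reflections $s_{i_1},\dots,s_{i_k}$ which take $z$ to $x_{\max}$ and increase the length at each step. Let $f_z(\xi)$ be the coefficient of $x_{\max}$ in $b_{i_k}\cdots b_{i_1}\xi$. By (U), this is also the coefficient of $A_{x_{\max}}$. Hence $f_z(A_y)\ge0$ for all $y$, and $f_z(A_z)=1$. By \eqref{eq:lifting} and induction on $k$, a word $u$ with $f_z(u)\ne0$ satisfies $z\le u$.

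Now choose a length-increasing sequence of simple reflections from $x_{\min}$ to $x$, and let $Z_x$ be the result of applying the corresponding $b_i$ to $x_{\min}=A_{x_{\min}}$. By \eqref{eq:lifting}, only words $u\le x$ occur in $Z_x$. Also, $Z_x$ is a non-negative combination of the $A_z$ in which $A_x$ has coefficient $1$. If $A_z$ occurs, then $f_z(Z_x)>0$, and so $z\le x$. The matrix expressing the $Z_x$ in the basis $A$ is therefore unitriangular for the Bruhat order. Inverting it proves the first claim.

It follows that for any lower set $I$ in the Bruhat order, the $A_x$ with $x\in I$ span $\R I$. If $i\notin D(x)$, then $b_iA_x$ involves only words below $s_ix$ by \eqref{eq:lifting}. This gives the second claim.
\end{proof}

\begin{lem}\label{lem:star}
Let $|i-j|=1$, $x\in X_{ij}$ and $y\in X_{ji}$. Then $B_j(y,x)$ is $1$ if $y=x^*$, and $0$ otherwise.
\end{lem}

\begin{proof}
Put $F=E_i(1-E_j)$ and $F'=E_j(1-E_i)$. Multiply the identity $Q_iQ_jQ_i-Q_i=Q_jQ_iQ_j-Q_j$ by $F$ on both sides. Since $FQ_j=0$ and $Q_iF=2F$, we obtain $FQ_iQ_jF=F$. Using $Q_j=(F'+E_iE_j)Q_j$ and $FQ_iE_iE_j=0$, this becomes
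\[
(FB_iF')(F'B_jF)=F.
\]
The same holds with $i$ and $j$ exchanged. Thus these two blocks are non-negative and mutually inverse, so each has exactly one non-zero entry in every row and column. For each pair $\{x,x^*\}$, the entry from the shorter word to the longer one is $1$ by Lemma~\ref{lem:shape}. The entry of the inverse block in the opposite direction is then also $1$.
\end{proof}

\section{Lifting a Bipartite Basis to the Hecke Algebra}\label{sec:lift}

From now on, $A$ is left-positive and bipartite. We define matrices over $\R[\delta]$ by
\[
Q_i(\delta)=\delta E_i+B_i,
\]
so that $Q_i(2)=Q_i$. Our aim is to show that they satisfy the relations of $\mathcal H$. The method of expanding these relations in terms of the $E_i$ and $B_i$ goes back to Gyoja \cite{Gyoja} and Stembridge \cite{Stembridge}.

\begin{lem}\label{lem:defect}
The matrices $Q_i(\delta)$ satisfy \eqref{eq:quad} and \eqref{eq:comm}. For $j=i+1$, the difference of the two sides of \eqref{eq:braid} is $(\delta^2-4)K_i$, where
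\[
K_i=E_iE_{i+1}(B_i-B_{i+1})(1-E_i)(1-E_{i+1}).
\]
\end{lem}

\begin{proof}
Relation \eqref{eq:quad} follows from $E_iB_i=B_i$ and $B_iE_i=0$. Let $\Sigma$ be the diagonal matrix with entries $(-1)^{\ell(x)}$. Since $A$ is bipartite, we have $\Sigma Q_i(\delta)\Sigma=-Q_i(-\delta)$. Relations \eqref{eq:comm} and \eqref{eq:braid} hold at $\delta=2$, and they are unchanged when all generators are negated. Hence they also hold at $\delta=-2$.

The $E_i$ commute with each other. The difference of the two sides of \eqref{eq:comm} therefore has degree at most $1$ in $\delta$, and so it vanishes. For \eqref{eq:braid}, the difference has degree at most $2$. It is thus $\delta^2-4$ times its coefficient of $\delta^2$, which is
\[
(E_iB_jE_i+E_jB_i)-(E_jB_iE_j+E_iB_j)=E_jB_i(1-E_j)-E_iB_j(1-E_i)=K_i.\qedhere
\]
\end{proof}

The matrix $K_i$ measures how the weight of an arrow depends on whether it comes from $b_i$ or from $b_{i+1}$. The following proposition is the central step of the paper.

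\begin{prop}\label{prop:lift}
We have $K_i=0$ for all $i$. Hence $\beta_i\mapsto Q_i(\delta)$ defines a representation of $\mathcal H$.
\end{prop}

\begin{proof}
Fix $i$ and suppose that $K=K_i$ is non-zero. Let $\mathcal P$ be the set of pairs $(y,x)$ with $K(y,x)\neq0$ for which $\ell(x)-\ell(y)$ is as small as possible. By the formula for $K$, each $(y,x)\in\mathcal P$ satisfies $K(y,x)=B_i(y,x)-B_{i+1}(y,x)$ and
\begin{equation}\label{eq:pattern}
x_i<x_{i+1}<x_{i+2},\qquad y_i\ge y_{i+1}\ge y_{i+2}.
\end{equation}
Call an index $r$ \emph{distant} if $r\le i-2$ or $r\ge i+3$.

\smallskip
\emph{Step 1: If $(y,x)\in\mathcal P$, then $D(x)\subseteq D(y)$.}
For distant $r$, the matrix $Q_r(\delta)$ commutes with $Q_i(\delta)$ and $Q_{i+1}(\delta)$, and hence with $K$, by Lemma~\ref{lem:defect}. Comparing coefficients of $\delta$ gives
\begin{equation}\label{eq:Kcommutes}
KE_r=E_rK,\qquad KB_r=B_rK.
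\end{equation}
In particular, $x$ and $y$ have the same distant descents.

Suppose that $i-1\in D(x)\setminus D(y)$. Since $b_{i+1}$ preserves the fixed space of $s_{i-1}$, we have $B_{i+1}(y,x)=0$. Thus $B_i(y,x)\ne0$, and Lemma~\ref{lem:star} shows that $y$ is $s_{i-1}x$ or $s_ix$. As $x_i<x_{i+1}<x_{i+2}$, neither of these words has descent $i+1$, contrary to \eqref{eq:pattern}. Similarly, if $i+2\in D(x)\setminus D(y)$, then $B_i(y,x)=0$, and $y$ is $s_{i+1}x$ or $s_{i+2}x$. Neither of these has descent $i$.

\smallskip
\emph{Step 2: If $(y,x)\in\mathcal P$, $r$ is distant and $x_r\ne x_{r+1}$, then $(s_ry,s_rx)\in\mathcal P$.}
First let $x_r<x_{r+1}$, so that also $y_r<y_{r+1}$. The $(s_ry,x)$-entry of the second identity in \eqref{eq:Kcommutes} reads
\[
\sum_zK(s_ry,z)B_r(z,x)=\sum_zB_r(s_ry,z)K(z,x).
\]
By Lemma~\ref{lem:shape}, a term on the left other than $z=s_rx$ requires $\ell(z)\le\ell(x)$. A term on the right other than $z=y$ requires $\ell(z)\ge\ell(y)+1$. All such terms vanish by minimality of $\ell(x)-\ell(y)$. Hence $K(s_ry,s_rx)=K(y,x)$.

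Now let $x_r>x_{r+1}$. The $(y,s_rx)$-entry reads
\[
\sum_zK(y,z)B_r(z,s_rx)=\sum_zB_r(y,z)K(z,s_rx).
\]
For the same reason, the left side is $K(y,x)\neq0$, and on the right all terms with $\ell(z)\ge\ell(y)$ vanish. The only possible remaining term is $z=s_ry$ with $y_r>y_{r+1}$. Again $K(s_ry,s_rx)=K(y,x)$. In both cases the difference of lengths is unchanged.

\smallskip
\emph{Step 3: Every $(y,x)\in\mathcal P$ satisfies}
\begin{align}
j<i,\quad x_j\ge x_i\quad&\Longrightarrow\quad y_j\ge y_i,\label{eq:left}\\
j>i+2,\quad x_j\le x_{i+2}\quad&\Longrightarrow\quad y_j\le y_{i+2}.\label{eq:right}
\end{align}
We prove \eqref{eq:left} for all pairs at once, by downward induction on $j$. The case $j=i-1$ follows from Step~1. Let $j\le i-2$. If $x_j=x_{j+1}$, then $y_j\ge y_{j+1}\ge y_i$ by Step~1 and induction. Otherwise $(s_jy,s_jx)\in\mathcal P$ by Step~2, and we apply the induction hypothesis to position $j+1$ of this pair.

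For \eqref{eq:right} we use upward induction, starting from $j=i+3$, which follows from Step~1. Let $j\ge i+4$. If $x_{j-1}=x_j$, then $y_j\le y_{j-1}\le y_{i+2}$. Otherwise we apply the induction hypothesis to position $j-1$ of $(s_{j-1}y,s_{j-1}x)$.

\smallskip
\emph{Step 4: The contradiction.}
Take $(y,x)\in\mathcal P$. One of $B_i(y,x)$ and $B_{i+1}(y,x)$ is non-zero, so Lemma~\ref{lem:bruhat} gives $y\le u$ for $u=s_ix$ or $u=s_{i+1}x$. In either case, $u$ agrees with $x$ outside positions $i,i+1,i+2$, and
\[
x_i\le u_i<u_{i+2}\le x_{i+2}.
\]
By \eqref{eq:left}, each $j\le i$ with $u_j\ge u_i$ has $y_j\ge y_i$. Together with $y\le u$, this gives
\[
L_u(i,u_i)\le L_y(i,y_i)\le L_u(i,y_i).
\]
If $y_i>u_i$, then $L_u(i,y_i)<L_u(i,u_i)$, because position $i$ is no longer counted. Hence $y_i\le u_i$. In the same way, \eqref{eq:right} gives
\[
R_u(i+2,u_{i+2})\le R_y(i+2,y_{i+2})\le R_u(i+2,y_{i+2}),
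\]
and hence $u_{i+2}\le y_{i+2}$. We conclude that $y_i<y_{i+2}$, which contradicts \eqref{eq:pattern}.
\end{proof}

\section{A Parity Criterion for the Kazhdan--Lusztig Basis}\label{sec:unique}

We can now prove the main result.

\begin{thm}\label{thm:main}
For every composition $\alpha$, the Kazhdan--Lusztig basis is the only bipartite left-positive basis of $V_\alpha$.
\end{thm}

Let $A$ be such a basis. We use superscripts $A$ and $C$ to distinguish its matrices from those of the Kazhdan--Lusztig basis. The results of Sections~\ref{sec:positive} and \ref{sec:lift} apply to both. We first deform the base-change matrix. Part (3) below is a version over $\R[\delta]$ of \cite[Lemma~3.8]{Pyl}.

\begin{lem}\label{lem:M}
There is a matrix $M$ over $\R[\delta]$ such that
\begin{equation}\label{eq:intertwine}
Q_i^C(\delta)\,M=M\,Q_i^A(\delta)\qquad\text{for all }i,
\end{equation}
and the following hold.
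\begin{enumerate}
\item $M(x,x)=1$, and $M(y,x)=0$ unless $y\le x$.
\item At $\delta=2$, we have $A_x=\sum_yM(y,x)C_y$.
\item If $|i-j|=1$ and $x,y\in X_{ij}$, then $M(y^*,x^*)=M(y,x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e$ be the coordinate vector of $x_{\min}$. For each $x$, fix a length-increasing sequence $s_{i_1},\dots,s_{i_k}$ taking $x_{\min}$ to $x$. Let $Z^A$ be the matrix whose column $x$ is $Q^A_{i_k}(\delta)\cdots Q^A_{i_1}(\delta)e$, and define $Z^C$ using the same sequences. By Lemmas~\ref{lem:shape} and \ref{lem:bruhat} and by \eqref{eq:lifting}, both matrices are unitriangular for the Bruhat order. Thus $M=Z^C(Z^A)^{-1}$ has entries in $\R[\delta]$ and satisfies (1). At $\delta=2$, corresponding columns of $Z^A$ and $Z^C$ are the coordinates of the same vector of $V_\alpha$, which gives (2).

By Proposition~\ref{prop:lift}, each of the two bases defines an $\mathcal H$-module structure on $\R[v^{\pm1}]^X$. Each module is generated by $e$, and $\beta_ie=\delta e$ for $i\in D(x_{\min})$. Hence each is a quotient of \eqref{eq:parabolic}, and the quotient maps are isomorphisms by comparison of ranks. We obtain an isomorphism from the first module to the second which fixes $e$. It takes the columns of $Z^A$ to those of $Z^C$, so its matrix is $M$. This proves \eqref{eq:intertwine}.

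Multiplying \eqref{eq:intertwine} by $1-E_i$ on the left and by $E_i$ on the right gives $\delta(1-E_i)ME_i=0$, so $ME_i=E_iME_i$. With $F$ and $F'$ as in the proof of Lemma~\ref{lem:star}, we deduce that $MF=(F+E_iE_j)MF$ and $F'ME_j=F'MF'$. Now multiply \eqref{eq:intertwine}, for the index $j$, by $F'$ on the left and by $F$ on the right. The result is
\[
(F'B_j^CF)(FMF)=(F'MF')(F'B_j^AF).
\]
By Lemma~\ref{lem:star}, both outer factors are the matrix of $x\mapsto x^*$. This proves (3).
\end{proof}

For a word $x$, let $T(x)$ be the set of positions of the letter $1$. Put $\alpha'=(\alpha_2,\dots,\alpha_m)$.

\begin{lem}\label{lem:blocks}
Suppose that $m\ge2$ and that Theorem~\ref{thm:main} holds for $\alpha'$. If $y\neq x$ and $T(y)=T(x)$, then $M(y,x)=0$.
\end{lem}

\begin{proof}
For an $\alpha_1$-element subset $T$ of $\{1,\dots,n\}$, let $X_T$ be the set of words with $T(x)=T$. Deleting the letters $1$ identifies $X_T$ with $X_{\alpha'}$. We regard the diagonal block $M_T$ of $M$ on $X_T$ as a matrix indexed by $X_{\alpha'}$, and we must show that $M_T=1$.

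Define a partial order by $T\preccurlyeq T'$ if $|T\cap\{1,\dots,p\}|\ge|T'\cap\{1,\dots,p\}|$ for all $p$. Then $y\le x$ implies $T(y)\preccurlyeq T(x)$. The smallest and largest subsets are
\[
T_-=\{1,\dots,\alpha_1\},\qquad T_+=\{n-\alpha_1+1,\dots,n\}.
\]

\emph{The two extreme blocks.} The set $X_{T_-}$ is a lower set for the Bruhat order and is stable under the $s_i$ with $i>\alpha_1$. Its span is a copy of $V_{\alpha'}$. The complement of $X_{T_+}$ is a lower set which is stable under the $s_i$ with $i<n-\alpha_1$. The quotient by its span is another copy of $V_{\alpha'}$. By Lemma~\ref{lem:bruhat}, the bases $A$ and $C$ induce bases of both copies. These are left-positive and bipartite, since their matrices are diagonal blocks of the $Q_i$ and the length changes only by a constant.

By hypothesis, the two induced bases agree in each copy. Thus, for $T=T_\pm$ and the relevant indices $i$, the matrices $Q_i^A(\delta)$ and $Q_i^C(\delta)$ have the same diagonal block on $X_T$. Passing to the submodule or quotient in \eqref{eq:intertwine}, we see that $M_T$ commutes with these blocks. It also fixes the coordinate vector of the shortest word in $X_T$, which generates the whole block. Hence $M_{T_-}=M_{T_+}=1$.

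\emph{Adjacent blocks.} Suppose that $i\in T$ and $i+1\notin T$, and let $T'=s_iT$, so that $T\prec T'$. The bijection $s_i\colon X_T\to X_{T'}$ respects the identifications with $X_{\alpha'}$. For $x\in X_T$ and $y\in X_{T'}$, the $(y,x)$-entry of \eqref{eq:intertwine} is
\[
\sum_zQ_i^C(\delta)(y,z)\,M(z,x)=\sum_zM(y,z)\,B_i^A(z,x).
\]
A non-zero term on the left has $z\le x$. Then $T(z)\prec T(y)$, so $y\not\le z$, and Theorem~\ref{thm:KL} forces $y=s_iz$. The left side is therefore $M(s_iy,x)$. A non-zero term on the right has $y\le z\le s_ix$, so $T(z)=T'$. We obtain
\[
M_T=M_{T'}\,G,
\]
where $G$ is the block of $B_i^A$ from $X_T$ to $X_{T'}$. By (G) and Lemma~\ref{lem:shape}, the real matrix $G-1$ is non-negative.

\emph{All blocks.} Every $T$ lies on a chain of such steps from $T_-$ to $T_+$. If $G_1,\dots,G_k$ are the matrices of these steps, then $M_{T_-}=M_{T_+}G_k\cdots G_1$. Hence, entry by entry,
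\[
1=G_k\cdots G_1\ge1+\sum_{j=1}^k(G_j-1).
\]
It follows that each $G_j$ is the identity, and so is each $M_T$ along the chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on the number $m$ of parts of $\alpha$. For $m=1$ there is only one word. Let $m\ge2$. By Lemma~\ref{lem:M}(2), it is enough to show that $M=1$.

Suppose otherwise. Let $k$ be the largest degree in $\delta$ of a non-zero entry of $M-1$, and let $N\ne0$ be the coefficient of $\delta^k$ in $M-1$. The coefficient of $\delta^{k+1}$ in \eqref{eq:intertwine} gives $E_iN=NE_i$ for all $i$. This includes the case $k=0$, since $E_i$ commutes with the identity. Therefore
\begin{equation}\label{eq:top}
N(y,x)\ne0\quad\Longrightarrow\quad y<x\ \text{ and }\ D(y)=D(x).
\end{equation}

Choose $(y,x)$ with $N(y,x)\neq0$. By \eqref{eq:top}, any star operation that applies to $x$ also applies to $y$. By Lemma~\ref{lem:M}(3), the new pair again gives a non-zero entry of $N$. Using Lemma~\ref{lem:knuth}, we may thus assume that $x_1\ge\dots\ge x_p$ and that all letters $1$ of $x$ lie in the first $p$ positions.

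Since $y<x$, we have $L_y(p,2)\le L_x(p,2)=p-\alpha_1$, so all letters $1$ of $y$ lie in the first $p$ positions as well. Since $D(y)=D(x)$, we also have $y_1\ge\dots\ge y_p$. Hence
\[
T(y)=\{p-\alpha_1+1,\dots,p\}=T(x).
\]
Lemma~\ref{lem:blocks} now gives $M(y,x)=0$, a contradiction.
\end{proof}

A positive basis in the sense of \cite{Pyl} is left-positive. The case $\alpha=(1,\dots,1)$ therefore answers Question~\ref{q:main}. Applying the anti-automorphism $w\mapsto w^{-1}$, which preserves the Kazhdan--Lusztig basis, gives the same statement on the right.

\begin{cor}
If the left or the right $W$-graph of a positive basis of $\R[S_n]$ is bipartite, then the basis is the Kazhdan--Lusztig basis.
\end{cor}

We can also state the theorem without mentioning bases. Introduce a variable $c_i(y,x)$ for each $i$ and each pair of words such that $i\in D(y)\setminus D(x)$ and $\ell(x)-\ell(y)$ is positive and odd. Define operators on the space with basis $(e_x)_{x\in X}$ by
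\[
\sigma_ie_x=\begin{cases}
e_x, & i\in D(x),\\
-e_x+e_{s_ix}+\sum_yc_i(y,x)e_y, & i\notin D(x).
\end{cases}
\]

\begin{cor}\label{cor:equations}
The equations
\[
\sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|\ge2),\qquad\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}
\]
have exactly one solution in non-negative real numbers. It is given by $c_i(y,x)=\mu(y,x)$ for $y<x$, and $c_i(y,x)=0$ otherwise.
\end{cor}

\begin{proof}
These values are a solution by Theorem~\ref{thm:KL}. Conversely, since $\sigma_i^2=1$, any solution defines a representation of $S_n$. It is generated by $e_{x_{\min}}$, which is fixed by $S_\alpha$. Comparing dimensions, we see that $x_{\min}\mapsto e_{x_{\min}}$ extends to an isomorphism from $V_\alpha$. Let $A_x$ be the preimage of $e_x$. Condition (U) follows by induction on the length, and (C) holds because $s_iA_x=A_x$ for $i\in D(x)$. For a non-negative solution, $A$ is thus left-positive and bipartite, and Theorem~\ref{thm:main} applies.
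\end{proof}

\begin{rem}
None of (C), (G) and bipartiteness can be omitted from Theorem~\ref{thm:main}.
\begin{enumerate}
\item For $S_2$, the bases $\{1,s+a\}$ with $-1\le a<1$ satisfy all conditions except (C).
\item For $S_4$, replace the Kazhdan--Lusztig element of $s_2s_1s_3$ by its sum with that of $s_2$. These permutations have the same left descents and their lengths have the same parity. The new basis therefore satisfies (U) and (C) and is bipartite.
\item For $S_8$, the $2$-canonical basis is left-positive and differs from the Kazhdan--Lusztig basis, see \cite{JW} and \cite[Theorem~5.4]{Pyl}.
\end{enumerate}
\end{rem}

\section{Bipartite Bases in Other Types}

The three conditions of the introduction make sense for any finite Coxeter system $(W,S)$. We write $C_w$ for the Kazhdan--Lusztig basis of $\R[W]$ at $q=1$, and $2E_s+B_s$ for the matrix of left multiplication by $1+s$ in this basis.

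\begin{prop}\label{prop:other}
Let $W$ be finite, irreducible and not simply laced. Then $\R[W]$ has a family of distinct bipartite left-positive bases indexed by $\varepsilon\in[0,1]$.
\end{prop}

\begin{proof}
Let $\mathcal C$ be the set of non-identity elements with a unique reduced expression. We use the following description of the Kazhdan--Lusztig graph on $\mathcal C$, see \cite[Section~3]{Lusztig}. Every arrow ending in $\mathcal C$ starts in $\mathcal C\cup\{1\}$. Two elements of $\mathcal C$ are joined by an arrow exactly when they differ by left multiplication by a simple reflection. In that case there is an arrow of weight $1$ in each direction.

The Coxeter graph is a tree with exactly one edge $\{s,t\}$ of label $k\ge4$. For $1\le j<k$, let $w_j=\cdots ts$ be the alternating product of length $j$. The elements $w_{k-1}$ and $w_{k-3}$ begin with the same letter $r\in\{s,t\}$. Remove the edge $\{s,t\}$ and consider the component containing $r$. For a vertex $p$ of this component, let $u_p$ be the product of the vertices on the path from $p$ to $r$, omitting $r$. Put
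\[
U=\{u_pw_{k-1}\}_p,\qquad\theta(u_pw_{k-1})=u_pw_{k-3}.
\]
Then $U$ and $\theta(U)$ are disjoint subsets of $\mathcal C$. The map $\theta$ preserves left descents and lowers the length by $2$. It takes arrows inside $U$ to arrows of the same weight inside $\theta(U)$. The only arrow entering $U$ from outside is $w_{k-2}\to w_{k-1}$, and $w_{k-2}\notin\theta(U)$.

Define $N$ by $NC_w=C_{\theta(w)}$ for $w\in U$ and $NC_w=0$ otherwise. For all $p\in S$ we have $N^2=0$, $NE_p=E_pN$ and $NB_pN=0$. In the basis $A_w=(1+\varepsilon N)C_w$, the matrix of $1+p$ is therefore
\[
2E_p+B_p+\varepsilon(B_pN-NB_p).
\]
The entries of $NB_p$ coming from arrows inside $U$ cancel against entries of $B_pN$. The only other entry occurs for $p=r$, in position $(w_{k-3},w_{k-2})$. There $B_r$ has entry $1$, and the new entry is $1-\varepsilon$. Thus the matrices are non-negative for $0\le\varepsilon\le1$, and all arrows change the parity of the length. The basis is unitriangular, and each $A_w$ is fixed by the left descents of $w$, which gives the remaining condition.
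\end{proof}

\begin{example}\label{ex:D4}
In type $D_4$, let $t$ be the central generator and let $c$ be the product of the other three. By \cite{JW}, the $2$-canonical basis differs from the Kazhdan--Lusztig basis in exactly four elements, which at $q=1$ are
\[
C_{t_1ctct_2}+C_{t_1ct_2}\qquad(t_1,t_2\in\{1,t\}).
\]
In each case the two indices have the same left descents, and their lengths differ by $4$. Since the $2$-canonical basis has non-negative structure constants, it is a second bipartite left-positive basis.
\end{example}

\begin{question}
Are the symmetric groups the only finite irreducible Coxeter groups with a unique bipartite left-positive basis?
\end{question}

\end{document}
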